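# Countable quotients of Griffiths' group, Polish groups and ultraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a countable quotient of the fundamental group of Griffiths' space, of a compact group, of a connected Polish group, or of a nonprincipal ultraproduct of a sequence of groups. We prove that every simple section of $G$ is finite, so that $G$ has no nonabelian free subgroup, and that $G$ is finite if it is finitely generated. The last statement extends a theorem of Nikolov and Segal beyond compact groups and avoids the classification of finite simple groups. We also characterize all quotients of Griffiths' group. Finally, we prove the conjectured classification of countable noncommutatively slender groups for groups satisfying the Tits alternative.

## 1. Introduction

Let $\mathcal W$ be the Hawaiian earring group. It consists of the reduced countable words in letters $a_0,a_1,\dots$ in which each letter occurs finitely often. Let $\mathcal W_n$ be the subgroup of words in the letters $a_i$ with $i\ge n$. Split the alphabet into infinite sets $P=\{p_n\}$ and $Q=\{q_n\}$. The fundamental group of Griffiths' space is
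$$\mathcal G=\mathcal W/\langle\!\langle \mathcal W(P),\mathcal W(Q)\rangle\!\rangle .$$

Bogopolski and Zastrow [BZ] described when two words are equal in $\mathcal G$. They found a copy of $\mathbb Q$ in $\mathcal G$ by solving the infinite recursion $u_i=u_{i+1}^{i+1}$. Since Higman [Hi], such recursions have been the main tool for a basic question: *which countable groups receive discontinuous homomorphisms from $\mathcal W$, or from complete topological groups?*

A group $G$ is **n-slender** if every homomorphism $\mathcal W\to G$ kills some $\mathcal W_n$. It is **cm-slender** if every homomorphism from a completely metrizable group to $G$ has open kernel. It is conjectured that, for countable $G$, both properties are equivalent to being torsion-free and containing no copy of $\mathbb Q$. (See the conjecture in [CHKP], together with the classification in [CV].)

### Previous results

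- The conjecture holds for abelian groups [Sa, Ed, CC] and free groups [Hi, Du]. There are further results for targets with restricted roots or hyperbolic geometry [CC, BC]. Conner, Corson and Kent [CCK] recently proved it for residually finite groups.
- Nikolov and Segal [NS, Theorem 1.13] proved that every finitely generated abstract quotient of a compact group is finite. Their work uses the classification of finite simple groups. Kramer [Kr] treats locally compact groups.
- Bergman [Be] and Corson [Co1] studied which groups are quotients of nonprincipal ultraproducts over $\mathbb N$. Grigorchuk's group was excluded in [CCK].
- Herfort and Hojka [HH] showed that solvability of Higman's recursions characterizes the cotorsion groups among abelian groups.

### New results

A map $G^m\to G^k$ is *polynomial* if each coordinate is a word in the variables and elements of $G$. The following is a several-variable version of the Higman-completeness of [HH].

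**Definition.** A group $G$ is **H-complete** if, for every sequence of polynomial maps $w_n:G^{m_{n+1}}\to G^{m_n}$, there are $x_n\in G^{m_n}$ with $x_n=w_n(x_{n+1})$ for all $n$.

Quotients of H-complete groups are H-complete. A *section* of a group is a quotient of a subgroup.

**Theorem A.** *Let $G$ be a countable H-complete group.*

1. *Every simple section of $G$ is finite. In particular, $G$ has no nonabelian free subgroup.*
2. *Every infinite finitely generated section of $G$ has a finite-index subgroup mapping onto $\mathbb Z$.*
3. *If $G$ is finitely generated, then $G$ is finite.*
4. *If $G$ is nontrivial, torsion-free and virtually solvable, then $G$ contains $\mathbb Q$.*

**Theorem B.** *The quotients of $\mathcal G$ are exactly the H-complete groups of cardinality at most $2^{\aleph_0}$. A countable group is n-slender if and only if it has no nontrivial H-complete subgroup. Every countable n-slender group is cm-slender.*

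**Corollary C.** *Let $\Gamma$ be a completely metrizable or locally compact Hausdorff group, and let $\varphi$ be an abstract homomorphism from $\Gamma$ onto a countable discrete group $G$.*

1. *There is an H-complete normal subgroup $K$ of $G$ such that $\Gamma\to G/K$ is continuous.*
2. *If $G$ is infinite and simple, or finitely generated and just infinite, then $\varphi$ is continuous.*
3. *If $\Gamma$ is compact or connected, or if $\ker\varphi$ is dense, then $G$ satisfies the conclusions of Theorem A. So does every countable quotient of a nonprincipal ultraproduct over $\mathbb N$.*

**Corollary D.** *Let $G$ be a countable group in which every subgroup is virtually solvable, is finitely generated, or contains a nonabelian free group. Then the following are equivalent:*

- *$G$ is n-slender;*
- *$G$ is cm-slender;*
- *$G$ is torsion-free and contains no copy of $\mathbb Q$.*

Corollary D covers all countable solvable groups, all Noetherian groups and, by the Tits alternative, all countable linear groups in characteristic zero. I do not settle the conjecture in full. By Theorem B, what remains is to decide whether every nontrivial countable torsion-free H-complete group contains $\mathbb Q$.

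Theorem A fails at cardinality $\aleph_1$, whatever the size of the continuum. Let $k$ be an algebraically closed field of cardinality $\aleph_1$. A countable system of polynomial equations over $k$ is solvable if its finite subsystems are. Hence the simple group $\mathrm{PSL}_2(k)$ is H-complete. So the usual method of producing continuum many elements cannot prove Theorem A. We instead use infinite recursions to define new, non-polynomial operations on $G$, one argument at a time, and then diagonalize with these operations.

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$.

## 2. Sources of H-complete groups

The first lemma is a Mittag-Leffler argument of the kind used for Fréchet algebras in [DE].

**Lemma 2.1.** *Let $\Gamma$ be completely metrizable or locally compact Hausdorff, and let $N$ be a dense normal subgroup. Then $\Gamma/N$ is H-complete.*

*Proof.* Lift the given maps $w_n$ to polynomial maps $v_n$ over $\Gamma$. We may multiply $v_n$ by any constant in $N^{m_n}$, so by density we can place $v_n(1)$ in any nonempty open set. Recursively choose the lifts and open neighbourhoods $U_n$ of $1$ in $\Gamma^{m_n}$ with $v_n(\overline{U_{n+1}})\subseteq U_n$.

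In the locally compact case, take each $\overline{U_n}$ compact. The inverse limit of these sets is then nonempty.

In the metrizable case, take $U_n$ so small that its image in $\Gamma^{m_i}$ has diameter less than $2^{-n}$ for every $i\le n$. Then $x_i=\lim_n v_i\circ\dots\circ v_{n-1}(1)$ exists, and $x_i=v_i(x_{i+1})$. ∎

**Lemma 2.2.** *Let $\varphi:\mathcal W\to G$ be a homomorphism. If the groups $\varphi(\mathcal W_n)$ are eventually equal to $K$, then $K$ is H-complete. They are eventually equal whenever $G$ is countable.*

*Proof.* After discarding finitely many letters, assume $\varphi(\mathcal W_n)=K$ for all $n$. Lift $w_n$ to a polynomial map $v_n$ with coefficients in $\mathcal W_n$.

Let $F_r$ be the free group on $a_0,\dots,a_{r-1}$. By [MM], $\mathcal W$ is the subgroup of $\varprojlim F_r$ consisting of the sequences of reduced words in which each letter occurs a bounded number of times. Project the recursion to $F_r$. It has a unique solution with $x_n^{(r)}=1$ for $n\ge r$, and these solutions are compatible as $r$ varies.

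The letter $a_i$ does not occur in $x_n^{(r)}$ when $n>i$. Descending induction on $n$ therefore bounds its number of occurrences in each $x_n^{(r)}$, independently of $r$. This gives a solution in $\mathcal W$, and hence in $K$.

The last assertion is due to Cannon and Conner [CaC]. If it fails, choose $n_0<n_1<\cdots$ and $b_j\in\mathcal W_{n_j}$ with $\varphi(b_j)\notin\varphi(\mathcal W_{n_{j+1}})$. The products $b_0^{\epsilon_0}b_1^{\epsilon_1}\cdots$, for $\epsilon\in\{0,1\}^{\mathbb N}$, then have distinct images. ∎

Every word is a finite product of letters and elements of $\mathcal W_n$. Thus each $\mathcal W_n$ maps onto $\mathcal G$, and $\mathcal G$ is H-complete.

## 3. Forced maps and minimal normal subgroups

Throughout this section $G$ is H-complete.

A *triangular system* consists of countably many variables and, for some of the variables $x$, one equation $x=f_x(y_1,\dots,y_k)$. We require that the graph with edges $x\to y_i$ has no directed cycles. Infinite paths are allowed. A variable with no equation is *free*.

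**Lemma 3.1.** *Every triangular system with polynomial right-hand sides has a solution in $G$.*

*Proof.* Enumerate the equations. Exhaust the variables by increasing finite sets $X_n$, where $X_n$ contains all variables in the first $n$ equations. Let $Y_n\subseteq X_n$ consist of the variables not defined by these equations.

By acyclicity, each assignment on $Y_n$ extends uniquely, and polynomially, to a solution on $X_n$ of the first $n$ equations. Restriction of solutions is therefore a polynomial map $G^{Y_{n+1}}\to G^{Y_n}$. H-completeness gives a compatible sequence of solutions. ∎

Call $f:G^k\to G^l$ **forced** if some polynomial triangular system has a tuple $u$ of distinct free variables and a tuple $x$ of variables such that $x=f(u)$ in every solution. Polynomial maps are forced.

Suppose a triangular system has forced right-hand sides. Replace each equation $x=f(y)$ by a disjoint copy of a system forcing $f$, with input $u'$ and output $x'$, together with the equations $u'=y$ and $x=x'$. The result is a polynomial triangular system. Its solutions restrict to solutions of the original system, and the original free variables remain free. This has three consequences.

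- **(F1)** Tuples and compositions of forced maps are forced.
- **(F2)** Every recursion $x_n=f_n(x_{n+1})$ with forced $f_n$ has a solution.
- **(F3)** Let $W_0(u,z)$ and $w_j(u,z)$ be forced, and put $W_{j+1}(u,z)=W_j(u,w_j(u,z))$. Suppose that for each $u$ some $W_j(u,\cdot)$ is constant, with value $f(u)$. Then $f$ is forced.

For (F3), use the system $x=W_0(u,z_0)$, $z_j=w_j(u,z_{j+1})$. The lengths of the tuples $z_j$ may vary.

**Proposition 3.2.** *If $G$ is countable, then every nonabelian minimal normal subgroup $M$ of $G$ is finite.*

*Proof.* Passing to $G/C_G(M)$, we may assume $C_G(M)=1$. We need two interpolation facts, in the spirit of [MR].

**(a)** *For $a\in G\setminus\{1\}$ and finite $D\subseteq M^m$, there is a polynomial map $T:G\times G^{m'}\to G^m$ with*
$$T(1,z)=T(x,1)=1\ \text{ for all }x,z,\qquad D\subseteq T(a,M^{m'}).$$

The elements $[a,z]^g$, with $z\in M$ and $g\in G$, generate $M$ by minimality. So any one element of $M$ is a value, at $x=a$, of a polynomial $\prod_i([x,z_i]^{g_i})^{\pm1}$. In each coordinate, multiply finitely many such polynomials with disjoint sets of $z$-variables.

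**(b)** *Every function from a finite set $S\subseteq G^k$ to $M$ extends to a polynomial map $G^k\to M$.*

Fix $s\in S$. For $S'\subseteq S\setminus\{s\}$, consider the polynomials $G^k\to M$ that are trivial on $S'$. Their values at $s$ form a normal subgroup $M(S')$ of $G$, and $M(\varnothing)=M$.

Suppose $M(S')=M$, and let $t\in S$ have $t_i\ne s_i$. Choose such a polynomial $f$ with $[f(s),s_it_i^{-1}]\ne1$. The polynomial $[f(x),x_it_i^{-1}]$ shows that $M(S'\cup\{t\})$ is nontrivial, so it equals $M$. Hence $M(S\setminus\{s\})=M$. Multiplying over $s\in S$ gives (b).

**Step 1: removing a value.** *Let $E:G\to G$ be forced, let $p,q\in M$ be distinct, and let $g\notin\{E(p),E(q)\}$. Then there is a forced $f:G\to G$ fixing $p$ and $q$ such that $E\circ f$ omits $g$.*

Enumerate $G=\{u_0,u_1,\dots\}$ with $u_0=q$. We construct maps $W_j$ as in (F3), and finite sets $C_j\subseteq M^{m_j}$, such that
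$$\text{for every }u\in G\text{ there is }c\in C_j\text{ with }E(W_j(u,c))\ne g.\tag{$*$}$$

By (a), choose $W_0(u,z)=p\,T(up^{-1},z)$ and $c^*\in M^{m_0}$ with $W_0(q,c^*)=q$. Put $C_0=\{1,c^*\}$. Then $W_0(p,\cdot)=p$, and $(*)$ holds with $c=1$.

Given $W_j$ and $C_j$, choose $c\in C_j$ with $h:=E(W_j(u_j,c))\ne g$. For $j=0$, choose $c=c^*$. The map
$$a(u)=E(W_j(u,c))\,h^{-1}$$
is forced. Apply (a) to the element $gh^{-1}$ and the set $c^{-1}C_j$. This gives a polynomial map $T_j$ and a finite set $C_{j+1}\subseteq M^{m_{j+1}}$ containing $1$, with $C_j\subseteq c\,T_j(gh^{-1},C_{j+1})$. Put
$$w_j(u,z)=c\,T_j(a(u),z).$$

We check $(*)$ for $j+1$. If $E(W_j(u,c))\ne g$, take $z=1$. Otherwise $a(u)=gh^{-1}$, so $w_j(u,C_{j+1})\supseteq C_j$, and $(*)$ for $j$ applies.

Since $a(u_j)=1$, the map $W_{j+1}(u_j,\cdot)$ is constant, and $E$ takes its value to $h\ne g$. Now (F3) gives the required $f$.

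**Step 2.** *Some forced map $e:G\to G$ has finite image and is nonconstant on $M$.*

Suppose not. Then every forced map $G\to G$ that is nonconstant on $M$ takes infinitely many values on $M$. Otherwise we could obtain $e$ by precomposing it with a polynomial $G\to M$ fixing two points that it separates.

Enumerate $G=\{g_0,g_1,\dots\}$ and put $E_0=\mathrm{id}$. Given a forced $E_n$ that is nonconstant on $M$, choose $p,q\in M$ with $E_n(p),E_n(q),g_n$ distinct. Step 1 gives $f_n$ such that $E_{n+1}=E_n\circ f_n$ is nonconstant on $M$ and omits $g_n$. A solution of $x_n=f_n(x_{n+1})$ would have $x_0\ne g_n$ for all $n$. This contradicts (F2).

**Step 3.** Suppose that $M$ is infinite. *Then every finite set $S\subseteq G$ is omitted by some finite-to-one forced map $\psi:G\to G$.*

Choose $h\in M$ with $S\cap Sh^{-1}=\varnothing$. By (b), any two points of $G$ are separated by $e\circ f$ for some polynomial $f$. A tuple of such maps gives a forced map $G\to G^k$ that has finite image and is injective on $S\cup Sh^{-1}$.

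Apply (b) to this finite image. We obtain a forced map $\delta:G\to\{1,h\}$ equal to $h$ on $S$ and to $1$ on $Sh^{-1}$. Then $\psi(x)=x\delta(x)$ omits $S$, and its fibres have at most two elements.

Finally, choose such maps $\psi_n$ recursively, with $\psi_n$ omitting the finite set $(\psi_0\circ\dots\circ\psi_{n-1})^{-1}(g_n)$. The recursion $x_n=\psi_n(x_{n+1})$ has no solution, contradicting (F2). ∎

## 4. Simple and finitely generated sections

In this section $G$ is countable and H-complete.

**Lemma 4.1.** *Let $\Phi\le G$ and let $\pi:\Phi\to S$ be onto. Suppose $S$ is infinite and each of its nontrivial normal subgroups has trivial centralizer. After replacing $G$ by a quotient and $\Phi$ by its image, there are normal subgroups $N_0\ge N_1\ge\cdots$ of $G$ with*
$$\bigcap_jN_j=1,\qquad \pi(\Phi\cap N_j)\ne1\ \text{ for all }j.$$

*Proof.* By Zorn's lemma, choose $L\trianglelefteq G$ maximal with $L\cap\Phi\le\ker\pi$, and pass to $G/L$. Now $S_N=\pi(\Phi\cap N)$ is nontrivial for every nontrivial $N\trianglelefteq G$. It is infinite, since $S$ acts faithfully on it.

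For nontrivial normal $N,N'$ we have $[S_N,S_{N'}]\ne1$, so $[N,N']\ne1$. Thus the nontrivial normal subgroups of $G$ are infinite, nonabelian and closed under finite intersections. By Proposition 3.2 none is minimal, so their intersection is trivial. Countability gives the chain. ∎

**Proof of Theorem A(1).** Suppose $S$ is an infinite simple section, and apply Lemma 4.1. Each $\Phi\cap N_j$ maps onto $S$. Enumerate $G=\{g_n\}$.

We construct polynomial maps $W_n=w_0\circ\dots\circ w_{n-1}:G^{m_n}\to G$, with coefficients in $\Phi$, that induce nonconstant maps over $S$. Start with $W_0=\mathrm{id}$.

Given $W_n$, choose $p,q\in\Phi^{m_n}$ with $\pi W_n(p)\ne\pi W_n(q)$. Interchanging them if necessary, assume $W_n(p)\ne g_n$. Choose $j$ with $W_n(p)\notin g_nN_j$. Since $S$ is perfect, we can write
$$\pi(p_i^{-1}q_i)=\prod_l\pi([b_{il},t_{il}]),\qquad b_{il}\in\Phi\cap N_j,\quad t_{il}\in\Phi.$$

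Define $w_n(z)_i=p_i\prod_l[b_{il},z_{il}]$. All values of $w_n$ are congruent to $p$ modulo $N_j$, so $W_{n+1}$ omits $g_n$. Also $\pi W_{n+1}(1)\ne\pi W_{n+1}(t)$, so the construction continues. The resulting recursion has no solution, a contradiction.

A nonabelian free group has every countable group as a section, so $G$ contains none. ∎

For part (2) we use an oscillation rank, as in [KL]. Let $y$ be a function from a topological space $X$ to a set. Put $X^0=X$. Let $X^{\alpha+1}$ consist of the points of $X^\alpha$ at which $y|_{X^\alpha}$ is not locally constant, and take intersections at limit ordinals.

Call $y$ *scattered* if these closed sets are eventually empty. In that case let $\rho_y(x)$ be the largest $\alpha$ with $x\in X^\alpha$. The definition gives two properties.

- **(R1)** For $x'$ near $x$ we have $\rho_y(x')\le\rho_y(x)$, with strict inequality if $y(x')\ne y(x)$.
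- **(R2)** We have $\rho_y(x)>\beta$ if and only if every neighbourhood of $x$ contains some $x'$ with $y(x')\ne y(x)$ and $\rho_y(x')\ge\beta$.

Write $\oplus$ for the natural sum of ordinals. A finite natural sum is the least ordinal exceeding every sum obtained by decreasing one summand.

**Lemma 4.2.** *Assume all the functions below are scattered.*

1. *If $y,y_1,\dots,y_k$ are defined on $X$ and the values of $y_1,\dots,y_k$ determine that of $y$, then $\rho_y(x)\le\bigoplus_i\rho_{y_i}(x)$.*
2. *If the $y_i$ take values in a group and $z(x_1,\dots,x_k)=y_1(x_1)\cdots y_k(x_k)$, then $\rho_z(x_1,\dots,x_k)\ge\bigoplus_i\rho_{y_i}(x_i)$.*

*Proof.* In each case, induct on the natural sum $\sigma$ in the statement.

(1) If $x'$ is near $x$ and $y(x')\ne y(x)$, then some $y_i$ changes. By (R1), the sum at $x'$ is less than $\sigma$. By induction $\rho_y(x')<\sigma$, and (R2) gives $\rho_y(x)\le\sigma$.

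(2) Let $\beta<\rho_{y_i}(x_i)$, and let $\gamma$ be the sum with its $i$th term replaced by $\beta$. By (R1) and (R2), there are points $x_i'$ arbitrarily near $x_i$ with $y_i(x_i')\ne y_i(x_i)$ and $\beta\le\rho_{y_i}(x_i')<\rho_{y_i}(x_i)$.

Replacing $x_i$ by $x_i'$ changes $z$. By induction, the new point has $z$-rank at least $\gamma$. So the original point has $z$-rank greater than every such $\gamma$, and hence at least $\sigma$. ∎

**Proof of Theorem A(2).** An infinite finitely generated section has a just infinite quotient $S$, that is, an infinite quotient whose proper quotients are all finite. It suffices to show that $S$ is virtually abelian.

Suppose not. Every nontrivial $A\trianglelefteq S$ has trivial centralizer, since otherwise $A\cap C_S(A)$ would be abelian of finite index. Apply Lemma 4.1. Each $\pi(\Phi\cap N_j)$ has finite index in $S$ and is therefore finitely generated. So we can choose finite ordered sets $F_j\subseteq\Phi\cap N_j$ with $C_S(\pi F_j)=1$, and elements $c_j\in F_j$ with $\pi(c_j)\ne1$.

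Let $T_j$ be the tree with root at level $j$ in which each vertex $v$ of level $n$ has children $v(i,f)$, for $i\in\{1,2\}$ and $f\in F_n$. For $\epsilon\in\{0,1\}^{T_j}$ consider the equations
$$x_v=c_n^{\epsilon(v)}\prod_{i=1}^{2}\ \prod_{f\in F_n}[f,x_{v(i,f)}]\qquad(v\text{ of level }n).$$

They have a solution, by H-completeness. In any solution the variables of level $n$ lie in $N_n$. Hence the value at the root is determined modulo $N_n$ by the labels on levels less than $n$. This value is therefore a well-defined continuous function
$$\xi_j:\{0,1\}^{T_j}\to G,$$
where $G$ has the Hausdorff group topology defined by the $N_n$. The image of $\xi_j$ is compact and countable, so each of its nonempty subsets has an isolated point.

Let $\Omega_j$ be the subspace of finitely supported labellings. For $\epsilon\in\Omega_j$ we can solve the equations with all sufficiently deep variables equal to $1$. Thus $\xi_j(\epsilon)\in\Phi$, and we can define $y_j=\pi\circ\xi_j:\Omega_j\to S$.

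The function $y_j$ is scattered. Otherwise it would be nowhere locally constant on some nonempty set $A$, and $\xi_j(A)$ would have no isolated point. It follows that any function of $y_j$ is scattered too. Put $\alpha_j=\rho_{y_j}(0)$, where $0$ is the zero labelling.

The map $s\mapsto([\pi f,s])_{f\in F_j}$ is injective on $S$, because $C_S(\pi F_j)=1$. This has two consequences.

First, for every $n\ge j$, some labelling supported at a single vertex of level $n$ has $y_j\ne1$. This follows by descending induction on $j$, starting from $\pi(c_n)\ne 1$. These labellings tend to $0$, and $y_j(0)=1$. Hence $\alpha_j\ge1$.

Second, the clopen subset of $\Omega_j$ with root label $0$ is a product of $2|F_j|$ copies of $\Omega_{j+1}$. On this subset,
$$y_j=\prod_{i=1}^2\ \prod_{f\in F_j}[\pi f,\,y_{j+1}(\epsilon_{i,f})].$$
The two parts of Lemma 4.2 give
$$\alpha_j\ \ge\ \bigoplus_{i=1}^2\ \bigoplus_{f\in F_j}\rho_{[\pi f,\,y_{j+1}]}(0)\ \ge\ \alpha_{j+1}\oplus\alpha_{j+1}\ >\ \alpha_{j+1}.$$
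This is an infinite descending sequence of ordinals, a contradiction. ∎

## 5. The derived series

A torsion-free abelian group $A$ is *reduced* if it contains no copy of $\mathbb Q$, or equivalently if $\bigcap_{k\ge1}kA=0$. The class of reduced torsion-free abelian groups is closed under subgroups and products. So every group $X$ has a largest quotient $R(X)$ in this class, and its kernel is characteristic.

**Proposition 5.1.** *Let $G$ be countable and H-complete. Let $G_0\trianglelefteq G$ have finite index, and put $G_{j+1}=[G_j,G_j]$. Then $R(G_j)=0$ for all $j$.*

*Proof.* We first prove a claim.

*Let $A\trianglelefteq G$ be reduced torsion-free abelian. Let $\omega_n:G\to A$ be polynomials whose restrictions $r_n$ to $A$ are endomorphisms. Then $r_0\cdots r_n=0$ for some $n$.*

Suppose not, and enumerate $A=\{h_n\}$. Consider the recursion $x_n=\omega_n(c_nx_{n+1}^{k_n})$, with $c_n\in A$ and $k_n\ge1$. Every solution lies in $A$. In additive notation it satisfies
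$$x_0\in s_n+k_nA,\qquad s_n=\sum_{i\le n}k_0\cdots k_{i-1}\,r_0\cdots r_i(c_i).$$
Recursively choose $c_n$ with $s_n\ne h_n$, and then $k_n$ with $h_n-s_n\notin k_nA$. The recursion then has no solution. This proves the claim.

We now induct on $j$. For $j=0$, pass to the quotient of $G$ in which $G_0$ becomes $A=R(G_0)$. The claim, applied to $\omega_n(x)=x^{[G:G_0]}$, gives $A=0$.

Suppose $R(G_j)=0$. Pass to the quotient of $G$ in which $G_{j+1}$ becomes $A=R(G_{j+1})$. For $b\in G_j$, let $d_b$ be the endomorphism $v\mapsto[v,b]$ of $A$. These endomorphisms commute, and
$$d_{bb'}=d_b+d_{b'}+d_bd_{b'}.$$
The polynomial $[[x,b],b']$ maps $G$ into $A$ and restricts to $d_bd_{b'}$. By the claim, every infinite sequence of operators $d_b$ has a zero initial product.

If some $d_b$ is nonzero, there is consequently a product $r$ of these operators, possibly empty, such that some $rd_b$ is nonzero while all $rd_bd_{b'}$ vanish. For a suitable $v\in A$, the map $b\mapsto rd_b(v)$ is then a nontrivial homomorphism $G_j\to A$. This contradicts $R(G_j)=0$.

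Thus $A$ is central in $G_j$. For each $b\in G_j$, the map $x\mapsto[x,b]$ is now a homomorphism $G_j\to A$, and so is trivial. Hence $A=[G_j,G_j]$ is trivial. ∎

**Proof of Theorem A(3) and A(4).** If $G$ is infinite and finitely generated, part (2) gives a finite-index subgroup mapping onto $\mathbb Z$. Its normal core $G_0$ has $R(G_0)\ne0$, a contradiction.

For (4), take $G_0$ solvable and normal of finite index. The last nontrivial term of its derived series is torsion-free abelian. By Proposition 5.1 it is not reduced. ∎

## 6. The quotients of Griffiths' group

All words in this section are reduced. Call a set $\mathcal B\subseteq\mathcal W$ *closed* if it is closed under subwords and inverses. Call $\varphi:\mathcal B\to G$ *multiplicative* if it preserves inverses and $\varphi(uv)=\varphi(u)\varphi(v)$ whenever a word of $\mathcal B$ is the concatenation $uv$.

Any two words can be written as $u'w$ and $w^{-1}v'$ with $u'v'$ reduced [BZ, proof of Lemma 2.13]. Hence a multiplicative map on all of $\mathcal W$ is a homomorphism. The method of extending maps one word at a time is also used in [Co2].

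**Proposition 6.1.** *If $G$ is H-complete, every multiplicative map from a closed set to $G$ extends to a homomorphism $\mathcal W\to G$.*

Fix a nonempty word $W$. A *cut* is a division of its positions into an initial and a final segment. For cuts $s\le t$, let $W[s,t]$ be the word between them, and put $W[t,s]=W[s,t]^{-1}$.

A *matching* is a bijection between two nonempty intervals of positions that either preserves order and letters, or reverses order and inverts letters. It acts on the cuts of its domain, including the two end cuts.

Each letter occurs finitely often. So two matchings of the same orientation that agree at one position or cut agree wherever both are defined. Consequently every matching extends to a unique maximal one. There are only countably many maximal matchings, since each is determined by a pair of positions. List them as $\theta_1,\theta_2,\dots$.

The next lemma plays the role of the finiteness of parallelity classes in [BZ, Proposition 6.6].

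**Lemma 6.2.** *Let $E$ be a finite set of cuts containing the ends of $W$ and the ends of the domains and ranges of $\theta_1,\dots,\theta_n$. Then its closure $\bar E$ under $\theta_1^{\pm1},\dots,\theta_n^{\pm1}$ is finite.*

*Proof.* Let $x$ be a position together with a direction. Let $u_x$ be the word read in that direction, starting with that position, up to the first cut of $E$. The orbit of $x$ under the given matchings is finite, since each letter occurs finitely often.

If $y=\theta_i^{\pm1}x$, then one of $u_x,u_y$ is a prefix of the other. Choose $x_0$ in the orbit with $u_{x_0}$ minimal in the prefix order. Moving through the orbit one matching at a time shows that $u_{x_0}$ is a prefix of every $u_y$ in the orbit.

Let $t(y)$ be the cut reached by reading $u_{x_0}$ from $y$. The map $t$ commutes with the given matchings, and $t(x_0)\in E$. Thus $t(y)\in\bar E$.

Doing this in both directions places each position in a *block* with ends in $\bar E$, and the matchings carry blocks to blocks. The set of cuts interior to blocks is invariant and disjoint from $E$, so it is disjoint from $\bar E$. The blocks therefore partition $W$.

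Each orbit of blocks is finite and contains one of the at most $2|E|$ blocks with an end in $E$. So there are finitely many blocks, and $\bar E$ is the set of their ends. ∎

**Proof of Proposition 6.1.** By Zorn's lemma, take a maximal multiplicative extension $\varphi:\mathcal B\to G$ with $\mathcal B$ closed. Then $\mathcal B$ contains every reduced finite concatenation of its members. Indeed, these concatenations form a closed set, and common refinement shows that $\varphi$ extends to it.

We show that any nonempty word $W$ lies in $\mathcal B$. It suffices to find a function $h$ from the cuts of $W$ to $G$ such that:

1. $h(s)^{-1}h(t)=\varphi(W[s,t])$ whenever $W[s,t]\in\mathcal B$;
2. for each maximal matching $\theta$, there is $\lambda_\theta\in G$ with $h(\theta t)=\lambda_\theta h(t)$ on its domain.

Given such an $h$, the rule $W[s,t]\mapsto h(s)^{-1}h(t)$ is well defined by (2). By (1) it extends $\varphi$ multiplicatively to the subwords of $W^{\pm1}$.

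*Defining $h$ on countably many cuts.* By Lemma 6.2, choose finite sets of cuts $E_1\subseteq E_2\subseteq\cdots$ such that $E_n$ contains the ends listed in that lemma and is invariant under $\theta_1^{\pm1},\dots,\theta_n^{\pm1}$. Arrange that $E_\infty=\bigcup E_n$ contains every cut adjacent to a position.

Let $V_n$ be the set of functions $h:E_n\to G$ that equal $1$ at the first cut, satisfy (1), and satisfy (2) for $\theta_1,\dots,\theta_n$. Such a function is determined by its increments $h(s)^{-1}h(t)$ across the blocks between consecutive cuts.

The conditions say exactly that blocks in $\mathcal B$ have their prescribed increments, and that matched blocks have equal or inverse increments according to orientation. No block is carried to itself with reversed orientation, since $\mathcal W$ is torsion-free. So $V_n$ is parametrized by one arbitrary element of $G$ for each orbit of blocks outside $\mathcal B$.

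In these parameters the restriction $V_{n+1}\to V_n$ is polynomial. H-completeness gives $h$ on $E_\infty$ satisfying (1) and (2), and thereby defines every $\lambda_\theta$. If $\theta''$ agrees with $\theta'\theta$ on a nonempty interval, evaluation at a cut of $E_\infty$ gives $\lambda_{\theta''}=\lambda_{\theta'}\lambda_\theta$.

*Defining $h$ on the remaining cuts.* A cut $t\notin E_\infty$ is interior to the domain of every maximal matching acting on it.

Suppose first that a nonempty word of $\mathcal B$ begins or ends at $t$. Then $W[s,t]\in\mathcal B$ for some $s\in E_\infty$. Put $h(t)=h(s)\varphi(W[s,t])$. This is independent of $s$ and ensures (1), because $\mathcal B$ is closed under subwords and reduced concatenations. For any maximal $\theta$ acting on $t$, we can choose $s$ in its domain. So $\theta t$ is a cut of the same kind, and (2) holds at $t$.

The other cuts form a union of orbits, and (1) imposes no condition on them. Choose a representative $t_0$ of each orbit. Every cut in that orbit is $\theta t_0$ for a unique maximal matching $\theta$. Indeed, two such matchings of the same orientation coincide, and two of opposite orientations would give a nonempty subword $u^{-1}u$ of $W$. Put $h(\theta t_0)=\lambda_\theta$. The composition rule for the $\lambda_\theta$ gives (2). ∎

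**Proof of Theorem B.** Every quotient of $\mathcal G$ is H-complete and has cardinality at most $2^{\aleph_0}$.

Conversely, let $G$ be such a group. Choose infinite sets $A_g\subseteq\mathbb N$, for $g\in G$, with pairwise finite intersections. Put $U_g=\prod_{n\in A_g}p_nq_n$, in increasing order.

Send each infinite terminal segment of $U_g$ to $g$, and its inverse to $g^{-1}$. Send all finite words, and all words of $\mathcal W(P)\cup\mathcal W(Q)$, to $1$. This is a multiplicative map on a closed set. By Proposition 6.1 it extends to a surjection $\mathcal W\to G$, which factors through $\mathcal G$.

Each $\mathcal W_n$ maps onto $\mathcal G$. So a countable group with a nontrivial H-complete subgroup is not n-slender. The converse is Lemma 2.2.

The last assertion now follows from Corollary C(1), whose proof below does not use Theorem B. ∎

## 7. Proofs of the corollaries

**Corollary C.** Let $\Gamma_0$ be the closure of $\ker\varphi$. It is a closed normal subgroup of countable index, so it is open by the Baire category theorem. By Lemma 2.1, $K=\varphi(\Gamma_0)$ is H-complete. This proves (1).

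In (2), a nontrivial $K$ would be infinite and simple, or infinite and finitely generated. Theorem A excludes both.

For (3), we have $\Gamma_0=\Gamma$ if $\Gamma$ is connected or $\ker\varphi$ is dense. Compact groups are themselves H-complete, since an inverse limit of nonempty compact Hausdorff spaces is nonempty. Finally, a product of a sequence of discrete groups is completely metrizable, and a nonprincipal ultraproduct is its quotient by a dense normal subgroup. ∎

**Corollary D.** Suppose $G$ is torsion-free and contains no copy of $\mathbb Q$. By Theorem A(1), (3) and (4), it has no nontrivial H-complete subgroup. By Theorem B it is n-slender, and n-slenderness implies cm-slenderness.

Conversely, $\mathbb Z/p$ and $\mathbb Q$ are quotients of $(\mathbb Z/p)^{\mathbb N}$ and $\mathbb R$, respectively, by non-open subgroups. So a cm-slender group contains neither. ∎
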